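\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Si}{\Sigma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\x}{\times}
\newcommand{\del}{\partial}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\title{A universal 4-manifold for each Heegaard genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
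We prove that every closed, orientable 3-manifold of Heegaard genus at most $g$ embeds smoothly in $U_g=S^1\x S^3\,\#^g S^2\x S^2$, and that no closed, orientable 4-manifold with smaller second Betti number has this property. In particular, all lens spaces embed smoothly in a single 4-manifold of Euler characteristic two. The manifold $U_g$ also contains every rational surgery on a $g$-component link, and every connected sum of copies of any one of these 3-manifolds.
\end{abstract}

\section{Introduction}\label{s:intro}

Let $g\geq 1$ be an integer and
\[
U_g=S^1\x S^3\,\#^g S^2\x S^2
\]
the connected sum of $S^1\x S^3$ with $g$ copies of $S^2\x S^2$. Lisca and Parma~\cite{LP1,LP2} call a handle decomposition \emph{horizontal} if its 2-handles are attached along curves on parallel copies of a Heegaard surface, with framings that differ by $\pm1$ from the surface framings. They used decompositions of genus one to embed rational homology balls, and hence certain lens spaces, in $\CP^2$. They also suggested that such handles should lead to new embeddings of 3-manifolds in other 4-manifolds of small Euler characteristic. Here we carry this out for all 3-manifolds at once. We show that $U_g$ contains every closed, orientable 3-manifold of Heegaard genus at most $g$, and that its second Betti number is the least possible.

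Throughout, manifolds and embeddings are smooth. Manifolds are oriented and, unless the context indicates otherwise, connected.

\begin{defn}\label{d:hs}
A closed 3-manifold $Y$ is a \emph{genus-$g$ handlebody surgery} if $Y=E\cup H$, where $E$ is the exterior of a possibly knotted genus-$g$ handlebody in $S^3$, and $H$ is a handlebody glued to $E$ by any identification of the boundaries.
\end{defn}

\begin{exa}\label{exa:hs}
Unknotted handlebodies give all the closed 3-manifolds of Heegaard genus at most $g$. A Dehn surgery on a $g$-component link, with arbitrary rational coefficients, is also a genus-$g$ handlebody surgery. To see this, join the components by $g-1$ arcs and take a regular neighborhood of the resulting graph.
\end{exa}

Our main result is the following.

\begin{thm}\label{t:embed}
Let $Y$ be a genus-$g$ handlebody surgery. Then $Y$ embeds smoothly in $U_g$ as a non-separating hypersurface, and so does $\#^nY$ for every $n\geq 1$. In particular, every closed 3-manifold of Heegaard genus at most $g$ embeds smoothly in $U_g$.
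\end{thm}

Thus all lens spaces embed in $S^1\x S^3\,\#\,S^2\x S^2$, and all Brieskorn spheres $\Si(p,q,r)$ embed in $U_2$. The next result says that neither $b_2(U_g)=2g$ nor $b_1(U_g)=1$ can be lowered in Theorem~\ref{t:embed}.

\begin{thm}\label{t:sharp}
Let $X$ be a closed, oriented 4-manifold.
\begin{enumerate}
\item[(1)] If every rational homology sphere of Heegaard genus at most $g$ embeds in $X$, then $b_2(X)\geq 2g$.
\item[(2)] If $\#^nL$ embeds in $X$ for every lens space $L$ and every $n\geq1$, then $b_1(X)\geq 1$.
\end{enumerate}
\end{thm}

We now place these statements among the earlier results. Each closed 3-manifold embeds in $\#^nS^2\x S^2$ for some $n$, as one sees by doubling the trace of an even surgery presentation~\cite{Ka79}. On the other hand, Kawauchi~\cite{Kaw88} proved that no closed, oriented 4-manifold contains all 3-manifolds. It is then natural to ask which families fit in a single 4-manifold, and lens spaces are the first test case. A lens space in $\CP^2$ must bound a rational homology ball; large families of such embeddings are constructed in~\cite{LP2,GO25}. Edmonds~\cite{Ed05} showed that every lens space has a topological, locally flat embedding in $\#^4S^2\x S^2$. The smooth analogue is false. Aceto, Golla and Larson~\cite{AGL17} proved that the least $n$ such that $L(m,1)$ embeds smoothly in $\#^nS^2\x S^2$ is unbounded as $m$ varies. Recently Daemi, Liu and Miller Eismeier~\cite{DLM26} obtained lower bounds for the second Betti numbers of fillings of homology spheres which need no spin assumption. These gauge-theoretic obstructions apply to separating hypersurfaces. Theorem~\ref{t:embed} shows that, once a summand $S^1\x S^3$ is present, the number of summands $S^2\x S^2$ is controlled by the genus alone.

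The closest earlier work concerns Scharlemann's manifold~\cite{Sc76}, which is obtained by surgery along a circle in the product of $S^1$ with the Poincar\'e sphere. Akbulut~\cite{Ak99} proved that it is diffeomorphic to $U_1$. Tange~\cite{Ta14} and Akbulut~\cite{Ak13} extended this to the $(-1)$-surgery on any knot, so these homology spheres embed in $U_1$. We use their theorem to treat knotted handlebodies, but not for the statement about Heegaard genus. As far as we know, no closed 4-manifold was previously known to contain all lens spaces smoothly.

Here is the idea behind Theorem~\ref{t:embed}. Let $Y$ have a Heegaard splitting of genus $g$. We construct a \emph{spin} cobordism from $S^3$ to $Y$ out of horizontal 2-handles of genus $g$, each attached along a core of a Heegaard handlebody (Corollary~\ref{c:horizontal}). The number of handles is not bounded in terms of $g$, and doubling would spend one summand $S^2\x S^2$ on each of them. Instead, we multiply each level of the cobordism by $S^1$ and do surgery along the $g$ cores. The resulting closed 4-manifold contains the level, and it does not change when we cross a handle. At the bottom level it is $U_g$. The invariance comes from splitting a round handle into two ordinary handles. This device is due to Asimov~\cite{As75}, and Baykur and Sunukjian~\cite{BS13} used it to study stabilizations of logarithmic transforms.

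\begin{rmk}
The proof shows that the embedding $Y\subset U_g$ can be chosen so that a spin structure of $U_g$ induces any prescribed spin structure on $Y$.
\end{rmk}

Our results leave two questions open. Is there a closed 4-manifold which contains every integral homology sphere smoothly? Is there a closed, simply connected 4-manifold which contains every lens space smoothly?

The proof of Theorem~\ref{t:embed} occupies Section~\ref{s:fillings}, which deals with surfaces and handlebodies, and Section~\ref{s:surgery}, which deals with 4-manifolds. Theorem~\ref{t:sharp} is proved in Section~\ref{s:sharp}.

\section{Proof of Theorem~\ref{t:embed} -- spin fillings}\label{s:fillings}

Let $\Si$ be a closed surface of genus $g$ with a spin structure. In this section homology has $\Z/2$ coefficients, and a curve and its class are denoted by the same letter. By~\cite{Jo80} the spin structure corresponds to a function $q\colon H_1(\Si)\to\Z/2$ satisfying
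\begin{equation}\label{e:q}
q(x+y)=q(x)+q(y)+x\cdot y .
\end{equation}
A simple closed curve $a$ has $q(a)=0$ exactly when the spin structure extends over a three-dimensional 2-handle attached along $a$. If $\Si$ is the spin boundary of a compact 3-manifold, then $q$ vanishes on the classes which die in that manifold.

A \emph{cut system} is a family of $g$ disjoint simple closed curves in $\Si$ with connected complement. A \emph{filling} of $\Si$ is a handlebody with boundary $\Si$, up to diffeomorphism relative to $\Si$. It is determined by any cut system whose curves bound discs in it.

\begin{defn}\label{d:adjacent}
A filling is \emph{spin} if the spin structure of $\Si$ extends over it, that is, if $q$ vanishes on the curves of one of its cut systems. Two spin fillings are \emph{adjacent} if they have cut systems $(a,a_2,\ldots,a_g)$ and $(b,a_2,\ldots,a_g)$ such that $a$ and $b$ meet transversely in one point.
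\end{defn}

The extension of the spin structure over a spin filling is unique. Since the mapping class group surjects onto $Sp(2g,\Z/2)$, spin fillings exist if and only if the Arf invariant of $q$ vanishes. The aim of this section is the following.

\begin{prop}\label{p:connected}
Any two spin fillings of $\Si$ are joined by a finite sequence of spin fillings, each adjacent to the next.
\end{prop}

The proof follows the pattern of Lickorish~\cite{Li62} and Hatcher--Thurston~\cite{HT80}. Related connectivity results for spin surfaces are due to Hamenst\"adt~\cite{Ha20} and Bianchi~\cite{Bi26}; see also Hirose's generators of the spin mapping class group~\cite{Hi02}. We give a direct argument, valid in every genus, for the version we need.

\subsection{First step}

Call a simple closed curve $a\subset\Si$ \emph{good} if $q(a)=0$ and $a$ is non-separating. The second condition means that $a\neq0$ in $H_1(\Si)$. Let $\sim$ be the equivalence relation on isotopy classes of good curves generated by declaring $a\sim b$ when $a$ and $b$ meet transversely in one point.

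\begin{lemma}\label{l:curves}
Any two good curves $a$ and $d$ satisfy $a\sim d$.
\end{lemma}

\begin{proof}
Make $a$ and $d$ transverse. We use induction on $n=|a\cap d|$. If $n=1$ there is nothing to prove. Suppose $n=0$. Both curves are non-separating, so $\Si\setminus(a\cup d)$ either is connected or has two components, each adjacent to both curves. In either case some simple closed curve $b$ meets each of $a$ and $d$ once. So does the image of $b$ under a Dehn twist along $a$. Since $q(b+a)=q(b)+1$, one of these two curves is good, and $a\sim d$.

From now on $n\geq2$. We shall use the following count. Let $e$ be a closed curve made of $k$ arcs of $a$ alternating with $k$ arcs of $d$, which becomes simple when its corners are rounded. Suppose that $r$ points of $a\cap d$ lie in the interiors of the $k$ arcs of $a$. Then $e$ is isotopic to a curve meeting $d$ transversely in at most $r+k$ points, because each of the $k$ arcs of $d$ can be pushed off $d$ at the cost of at most one crossing. The same holds with $a$ and $d$ exchanged.

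The points of $a\cap d$ cut $d$ into $n$ arcs, which we call \emph{segments}. The endpoints of a segment $\de$ cut $a$ into two arcs. Together with $\de$ these form two simple closed curves $b'$ and $b''$, with $b'+b''=a$. Up to isotopy, each of them meets $a$ at most once and $d$ at most $n-1$ times. If one of them is good we are done by induction, so we assume that this happens for no segment.

If $b'\cdot a=1$, then both curves are non-separating and $q(b'')=q(b')+1$, so one of them is good. Hence $b'\cdot a=0$ and $q(b')=q(b'')$. At least one of $b',b''$ is non-separating, because $a\neq0$. We conclude that, for every segment,
\begin{equation}\label{e:bad}
b'\cdot a=b''\cdot a=0\qquad\text{and}\qquad q(b')=q(b'')=1 .
\end{equation}
In particular, each segment leaves $a$ and returns to it on the same side.

\smallskip\noindent
{\bf Case $n\geq3$.} Take consecutive segments $\de_1$ from $x$ to $y$ and $\de_2$ from $y$ to $z$. The distinct points $x,y,z$ cut $a$ into arcs $\al_1$ from $x$ to $y$, $\al_2$ from $y$ to $z$, and $\al_3$ from $z$ to $x$. The curves $b_1=\de_1\cup\al_1$ and $b_2=\de_2\cup\al_2$ meet only at $y$, where their corners lie in opposite quadrants. So $b_1\cdot b_2=0$, and \eqref{e:q} and~\eqref{e:bad} give
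\[
q(b_1+b_2)=q(b_1+b_2+a)=0 .
\]
These two classes are represented by the loops
\[
e'=\de_1\,\al_2\,\de_2^{-1}\,\al_1^{-1}\qquad\text{and}\qquad e''=\de_1\,\de_2\,\al_3 .
\]
The loop $e''$ is simple. The loop $e'$ visits $y$ twice, with corners in opposite quadrants, so it becomes simple after rounding. By the count above, each of $e',e''$ meets $a$ at most twice and $d$ at most $n-1$ times, up to isotopy. Since $e'+e''=a\neq0$, one of them is non-separating, hence good. By induction it is equivalent to both $a$ and $d$.

\smallskip\noindent
{\bf Case $n=2$.} The two intersection points $x,y$ cut $a$ into arcs $\al_1,\al_2$ and $d$ into segments $\de_1,\de_2$. By~\eqref{e:bad} the two intersections have opposite signs. A regular neighborhood $S$ of $a\cup d$ is therefore a four-holed sphere. Its boundary curves $\be_{ij}$ are parallel to $\al_i\cup\de_j$, and $q(\be_{ij})=1$ for all $i,j$.

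Let $R$ be the component of $\overline{\Si\setminus S}$ which contains $\be_{11}$. The boundary curves of $R$ are disjoint and their classes add up to zero, so by~\eqref{e:q} their number is even. We have $\be_{11}+\be_{21}=a\neq0$ and $\be_{11}+\be_{12}=d\neq0$. It follows that $\del R$ contains $\be_{22}$.

Choose a properly embedded arc in $R$ from a point of $\be_{11}$ next to $\al_1$ to a point of $\be_{22}$ next to $\al_2$. Its endpoints lie on opposite sides of $a$. We can close it up inside $S$ in two ways, by running alongside $a$ past $x$ or past $y$. This gives simple closed curves $b_x$ and $b_y$, each meeting $a$ once and $d$ once, with $b_x+b_y=a$. Then $q(b_y)=q(b_x)+1$, so one of them is good and $a\sim d$.
\end{proof}

\subsection{Second step}

\begin{proof}[Proof of Proposition~\ref{p:connected}]
We may assume that a spin filling exists, so that $q$ has Arf invariant zero. We show by induction on $g$ that the adjacency graph of spin fillings is connected. For $g=0$ it has one vertex.

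Let $a$ be a good curve and $\Si_a$ the surface obtained by compressing $\Si$ along $a$. Since $q(a)=0$, this surface inherits a spin structure, again of Arf invariant zero. Attaching a 1-handle along the two compressing discs turns a spin filling of $\Si_a$ into a spin filling of $\Si$ in which $a$ bounds a disc, and all such fillings of $\Si$ arise in this way. Adjacent fillings of $\Si_a$ give adjacent fillings of $\Si$: move their cut systems off the two discs and add $a$ to both. By induction, the spin fillings of $\Si$ in which $a$ bounds a disc form a non-empty set contained in a single component of the graph. Denote this component by $[a]$.

Suppose that good curves $a$ and $b$ meet once. The one-holed torus which they span has Arf invariant $q(a)q(b)=0$. Its complement therefore has Arf invariant zero too, and contains a cut system $(a_2,\ldots,a_g)$ on which $q$ vanishes. Adding $a$ or $b$ to this system we get two adjacent spin fillings, so $[a]=[b]$. By Lemma~\ref{l:curves}, the component $[a]$ does not depend on $a$. Finally, each spin filling lies in $[a]$ for any curve $a$ of one of its cut systems.
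\end{proof}

\subsection{Adjacent fillings and horizontal handles}

Let $E$ be a compact spin 3-manifold with connected boundary $\Si$. For each spin filling $H$, the closed manifold $Y_H=E\cup H$ has a unique spin structure extending that of $E$.

\begin{lemma}\label{l:handle}
Let $H$ and $H'$ be adjacent spin fillings. Then there are boundary connected sum decompositions $H=V\natural G$ and $H'=V'\natural G$, with $V,V'$ solid tori, such that:
\begin{enumerate}
\item[(1)] $Y_{H'}$ is obtained from $Y_H$ by an integral surgery which replaces $V$ with $V'$;
\item[(2)] the trace of this surgery has a spin structure which restricts to those of $Y_H$ and $Y_{H'}$;
\item[(3)] the framed surgery curve is isotopic to a curve on $\Si$ whose framing differs by $\pm1$ from the surface framing.
\end{enumerate}
\end{lemma}

\begin{proof}
In the notation of Definition~\ref{d:adjacent}, let $T$ be a one-holed torus neighborhood of $a\cup b$ disjoint from the other curves. The curve $\del T$ bounds a disc in both fillings. These discs split off solid tori $V$ and $V'$ with meridians $a$ and $b$. In both cases the remaining handlebody $G$ is the one determined by $(a_2,\ldots,a_g)$. Since $a$ and $b$ meet once, $b$ is a longitude of $V$, which gives~(1).

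A spin structure extends over a four-dimensional 2-handle exactly when $q$ vanishes on the framing longitude, and here $q(b)=0$. The structure induced on $Y_{H'}$ agrees with the given one on $E$, which gives~(2).

For~(3), orient $a$ and $b$ and let $c\subset T$ be the simple closed curve in the integral class $a+b$. It is isotopic to the core of $V$, and its surface framing corresponds to the longitude $c$. This differs from the longitude $b$ by one meridian.
\end{proof}

\begin{rmk}\label{r:S3}
If $E$ is a handlebody, then some spin filling $H_0$ has $Y_{H_0}\cong S^3$. Indeed, let $(a_1,\ldots,a_g)$ be a cut system of $E$, so that $q(a_i)=0$. Choose disjoint curves $b_1,\ldots,b_g$ with $|a_i\cap b_j|=\de_{ij}$. A Dehn twist along $a_i$ changes $q(b_i)$ and fixes the other $b_j$. So we can arrange $q(b_i)=0$ for all $i$, and take $H_0$ to be the filling determined by $(b_1,\ldots,b_g)$.
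\end{rmk}

We record a consequence, which is a version of Kaplan's theorem~\cite{Ka79} with control on the genus.

\begin{cor}\label{c:horizontal}
Let $Y$ be a closed spin 3-manifold with a Heegaard splitting of genus $g\geq1$. Then there is a spin cobordism from $S^3$ to $Y$ with a horizontal decomposition of genus $g$ consisting only of 2-handles.
\end{cor}

\begin{proof}
Write the splitting as $E\cup H$. Join the filling $H_0$ of Remark~\ref{r:S3} to $H$ using Proposition~\ref{p:connected}. Attach the handles given by Lemma~\ref{l:handle} on successive parallel copies of $\Si$, moving into $E$.
\end{proof}

\section{Proof of Theorem~\ref{t:embed} -- surgery on circles}\label{s:surgery}

\subsection{First step}

We recall some standard facts; see~\cite[Section~5.2]{GS99}. Let $M$ be a closed spin 4-manifold. An embedded circle in $M$ has two normal framings, and for exactly one of them the spin structure extends over the trace of the surgery. We call this one the \emph{spin surgery}. Its result is a spin manifold, with the same spin structure as $M$ away from the circle. Its fundamental group is the quotient of $\pi_1(M)$ by the normal closure of the circle.

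Given $x_1,\ldots,x_k\in\pi_1(M)$, let $M(x_1,\ldots,x_k)$ be the result of spin surgery along disjoint circles representing their conjugacy classes. This is well defined up to diffeomorphism, because homotopic links in a 4-manifold are isotopic.

\begin{lemma}\label{l:nielsen}
Let $N$ be the normal closure of $x_1,\ldots,x_{k-1}$ in $\pi_1(M)$.
\begin{enumerate}
\item[(1)] The diffeomorphism type of $M(x_1,\ldots,x_k)$ is unchanged if the $x_i$ are permuted or inverted, or if $x_k$ is multiplied by an element of $N$.
\item[(2)] If $x_k\in N$, then $M(x_1,\ldots,x_k)\cong M(x_1,\ldots,x_{k-1})\,\#\,S^2\x S^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The order and the orientations of the circles play no role. Perform the first $k-1$ surgeries. The last surgery then depends only on the class of $x_k$ in $\pi_1(M)/N$, which proves~(1). If this class is trivial, the last surgery is a connected sum with an $S^2$-bundle over $S^2$. The bundle is trivial because the result is spin.
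\end{proof}

Let $E$ be a compact spin 3-manifold with connected boundary $\Si$ of genus $g$, and let $H$ be a spin filling. Fix a spin structure on $S^1$ once and for all, and give $S^1\x Y_H$ the product structure.

\begin{defn}
We set $Z(E,H)=(S^1\x Y_H)(x_1,\ldots,x_g)$, where $x_1,\ldots,x_g$ is the image of a free basis of $\pi_1(H)$.
\end{defn}

Any two free bases differ by Nielsen moves, so by Lemma~\ref{l:nielsen}(1) the choice of basis does not matter. The surgeries can be performed inside $J\x H$, for a short arc $J\subset S^1$. For $t\notin J$ and $e\in\operatorname{int}E$, both $\{t\}\x Y_H$ and $S^1\x\{e\}$ survive, and they meet transversely once. Therefore
\begin{equation}\label{e:contains}
Y_H\ \text{embeds in}\ Z(E,H)\ \text{as a non-separating hypersurface.}
\end{equation}

\subsection{Second step}

\begin{prop}\label{p:invariance}
The diffeomorphism type of $Z(E,H)$ does not depend on the spin filling $H$.
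\end{prop}

\begin{proof}
By Proposition~\ref{p:connected} it is enough to compare adjacent spin fillings $H$ and $H'$. We use the notation of Lemma~\ref{l:handle}. Let $K$ and $K'$ be the cores of $V$ and $V'$, and put $E_1=E\cup G$, so that
\[
Y_H=E_1\cup V,\qquad Y_{H'}=E_1\cup V' .
\]
Let $W$ be the trace of the surgery and $h=D^2\x D^2$ its 2-handle, with $\del h=V\cup V'$. Write $S^1=I\cup I'$ as a union of two arcs with the same endpoints, and choose interior points $t\in I$ and $t'\in I'$.

In the spin cobordism $S^1\x W$, the piece $I\x h$ is a five-dimensional 2-handle attached to $S^1\x Y_H$ along $I\x V$, a tubular neighborhood of $\{t\}\x K$. The spin structure extends over this handle. Hence spin surgery on $S^1\x Y_H$ along $\{t\}\x K$ gives
\[
Q=(S^1\x E_1)\ \cup\ (I'\x V)\ \cup\ (\del I\x h)\ \cup\ (I\x V').
\]
Seen from the other end of $S^1\x W$, the piece $I'\x h$ is a 2-handle attached to $S^1\x Y_{H'}$ along $I'\x V'$. Hence spin surgery on $S^1\x Y_{H'}$ along $\{t'\}\x K'$ gives
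\[
(S^1\x E_1)\ \cup\ (I\x V')\ \cup\ (\del I'\x h)\ \cup\ (I'\x V).
\]
Since $\del I=\del I'$, this is again $Q$, with the same gluings. In both descriptions the spin structure of $Q$ is the one induced by $S^1\x W$.

Choose $g-1$ disjoint circles in $\{t\}\x G\subset S^1\x E_1$ representing a free basis of $\pi_1(G)$. Together with $K$ they represent a free basis of $\pi_1(H)$, and together with $K'$ a free basis of $\pi_1(H')$. So spin surgery on $Q$ along these circles gives both $Z(E,H)$ and $Z(E,H')$.
\end{proof}

\subsection{Last step}

For knotted handlebodies we need the following result. It is due to Akbulut~\cite{Ak99} in the case of the Poincar\'e sphere, and to Tange~\cite{Ta14} and Akbulut~\cite{Ak13} in general.

\begin{thm}[Akbulut, Tange]\label{t:AT}
Let $K\subset S^3$ be a knot, $S^3_{-1}(K)$ its $(-1)$-surgery and $\mu\subset S^3_{-1}(K)$ a meridian of $K$. For one of the two framings, surgery on $S^1\x S^3_{-1}(K)$ along $\{\mathrm{pt}\}\x\mu$ gives $U_1$.
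\end{thm}

The circle $\mu$ is null-homologous, so all the spin structures on $S^1\x S^3_{-1}(K)$ select the same framing, and the other framing gives a non-spin manifold. The surgery in Theorem~\ref{t:AT} is therefore the spin surgery.

\begin{prop}\label{p:standard}
Let $E$ be the exterior of a genus-$g$ handlebody in $S^3$, with an arbitrary spin structure, and let $H$ be a spin filling. Then $Z(E,H)\cong U_g$.
\end{prop}

\begin{proof}
{\bf First case:} some spin filling $H_0$ has $Y_{H_0}\cong S^3$. By Remark~\ref{r:S3} this holds whenever $E$ is a handlebody. The group $\pi_1(H_0)$ maps trivially to $\pi_1(S^1\x S^3)$. Proposition~\ref{p:invariance} and Lemma~\ref{l:nielsen}(2) give
\[
Z(E,H)\cong Z(E,H_0)=(S^1\x S^3)(1,\ldots,1)\cong U_g .
\]

\noindent
{\bf Second case:} there is no such filling. In particular, the handlebody $H_0=\overline{S^3\setminus E}$ is not a spin filling, so it has a cut system $(a_1,\ldots,a_g)$ with $q(a_1)=1$. Sliding the other discs over the first one where necessary, we may assume $q(a_i)=0$ for $i>1$. Write $H_0=V\natural G$, where $V$ is a solid torus with meridian $\mu=a_1$ and $G$ has cut system $(a_2,\ldots,a_g)$. Let $K\subset S^3$ be the core of $V$ and $\lambda$ its Seifert longitude. We take $\lambda$ and $\mu$ in the one-holed torus $\del V\cap\del E$.

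The spin structure of $E$ extends over $E\cup G$, which is the exterior of $K$. The curve $\lambda$ is null-homologous there, so $q(\lambda)=0$. By~\eqref{e:q}, $q(\lambda-\mu)=0+1+1=0$. Replacing $V$ with a solid torus $V'$ of meridian $\lambda-\mu$, we obtain a spin filling $H'=V'\natural G$ with $Y_{H'}=S^3_{-1}(K)$.

Since $\mu$ meets $\lambda-\mu$ once, it is isotopic to the core of $V'$. So $\pi_1(H')$ has a free basis whose first element is $\mu$. Moreover, $\mu$ normally generates $\pi_1(Y_{H'})$. Proposition~\ref{p:invariance}, Lemma~\ref{l:nielsen}(2) and Theorem~\ref{t:AT} now give
\[
Z(E,H)\cong Z(E,H')\cong \bigl(S^1\x S^3_{-1}(K)\bigr)(\mu)\ \#^{g-1}S^2\x S^2\cong U_g. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:embed}]
Write $Y=E\cup H$ as in Definition~\ref{d:hs}. Choose a spin structure on $Y$ and restrict it to $E$. Then $H$ is a spin filling and $Y=Y_H$. By~\eqref{e:contains} and Proposition~\ref{p:standard}, $Y$ embeds in $U_g$ as a non-separating hypersurface.

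It remains to treat $\#^nY$. Let $\ga\subset U_g$ be a circle meeting $Y$ transversely once. It generates $\pi_1(U_g)\cong\Z$, so it is isotopic to the standard generator, and its exterior $A$ is diffeomorphic to $S^1\x D^3\,\#^gS^2\x S^2$. Take $n$ parallel copies of $Y$ meeting the neighborhood $S^1\x D^3$ of $\ga$ in fibres $\{t_i\}\x D^3$, $i=1,\ldots,n$.

Let $\ga_n\subset S^1\x S^3$ be an embedded circle whose projection to $S^1$ is an $n$-fold covering, and let $B$ be its exterior. Parametrize its neighborhood as $S^1\x D^3$ in such a way that $\{1\}\x S^3$ meets it in the same fibres $\{t_i\}\x D^3$. Glue $A$ to $B$ along $S^1\x S^2$ by the product of the identity and a reflection. Every diffeomorphism of $S^1\x S^2$ extends over $S^1\x D^3$~\cite{LaP72}, so $A\cup B\cong U_g$.

The $n$ punctured copies of $Y$ in $A$ cap off the $n$ boundary spheres of $B\cap(\{1\}\x S^3)$. They do so with the same orientation, because all the intersections of $\ga_n$ with $\{1\}\x S^3$ have the same sign. The resulting hypersurface is $\#^nY$. It is non-separating, because a circle $S^1\x\{\mathrm{pt}\}\subset B$ meets it once.
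\end{proof}

\section{Proof of Theorem~\ref{t:sharp}}\label{s:sharp}

We use signature invariants, in the tradition of Gilmer--Livingston~\cite{GL83} and Kawauchi~\cite{Kaw88}. A non-separating hypersurface only allows us to compare the invariants of two characters with each other. So we construct 3-manifolds whose characters have widely separated invariants, and show that no non-trivial character extends over the complement.

\subsection{First step}

Fix an odd prime $p$ and put $\zeta=e^{2\pi i/p}$. In this section cohomology has coefficients in $\F_p$ unless stated otherwise. For a closed, possibly disconnected 3-manifold $Y$ and $\chi\in H^1(Y)$, let $\rho(Y,\chi)$ be the Atiyah--Patodi--Singer invariant of the representation $\zeta^\chi$. It changes sign with the orientation and is additive under disjoint unions and connected sums. It vanishes if $\chi=0$ or $Y=S^1\x S^2$.

If $Y=\del W$ and $\chi$ extends over $W$, then $\rho(Y,\chi)$ is the difference between the ordinary and the twisted signature of $W$~\cite[Theorem~2.4]{APS75}. It follows that
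\begin{equation}\label{e:rho-bound}
|\rho(Y,\chi)|\leq 2\dim H^2(W).
\end{equation}
Indeed, the twisted cellular chain complex is defined over $\Z[\zeta]$, and modulo $1-\zeta$ it becomes the ordinary complex with $\F_p$ coefficients. Ranks of matrices cannot grow under this reduction. So the twisted second Betti number, like the ordinary one, is at most $\dim H^2(W)$; compare~\cite{Gi81}.

For $k\in\F_p$, represented in $\{0,\ldots,p-1\}$, put $w(k)=k(p-k)$. Let $L_s$ be the $s$-surgery on the unknot, where $s>0$ is a multiple of $p$. If $\chi$ takes the value $k\neq0$ on the meridian, then by~\cite[Lemma~3.1]{CG78}
\begin{equation}\label{e:rho-lens}
\rho(L_s,\chi)=\pm\Bigl(\frac{2s}{p^2}\,w(k)-1\Bigr),
\end{equation}
with a sign that depends only on conventions.

\begin{lemma}\label{l:test}
For every $D>0$ there is a rational homology sphere $Y$ of Heegaard genus at most $g$ such that $\dim H^1(Y)=g$ and
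\[
|\rho(Y,\chi)-\rho(Y,\chi')|>D\qquad\text{whenever}\quad \chi'\neq\pm\chi .
\]
\end{lemma}

\begin{proof}
Let $H$ be a genus-$g$ handlebody with boundary $\Si$, and regard $H^1(H)$ as a subspace of $H^1(\Si)$. Let $\Gamma$ be the group of mapping classes of $\Si$ which act trivially on $H^1(\Si)$. For $\varphi\in\Gamma$, let $\varphi H$ be the filling whose meridians are the images under $\varphi$ of those of $H$, and put $Y_\varphi=H\cup-\varphi H$. Restriction to $\Si$ identifies $H^1(Y_\varphi)$ with the $g$-dimensional space $H^1(H)$. For $\chi\in H^1(H)$ write $\rho_\chi(\varphi)=\rho(Y_\varphi,\chi)$.

We first check that $\rho_\chi$ is a quasimorphism, as happens for similar invariants of mapping tori~\cite{CHH12}. Given $\varphi,\psi\in\Gamma$, attach the products of $H$, $\varphi H$ and $\varphi\psi H$ with an interval to $\Si\x D^2$, over three disjoint arcs of $\del D^2$. The resulting 4-manifold has boundary $Y_\varphi\sqcup Y_\psi\sqcup-Y_{\varphi\psi}$. It is homotopy equivalent to the union of the three handlebodies along $\Si$, which has a cell structure with $3g+1$ two-cells. The class $\chi$ extends over it and is fixed by $\varphi$. So~\eqref{e:rho-bound} gives
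\begin{equation}\label{e:quasi}
|\rho_\chi(\varphi\psi)-\rho_\chi(\varphi)-\rho_\chi(\psi)|\leq 6g+2 .
\end{equation}

Let $(a_1,\ldots,a_g)$ be a cut system of $H$. Let $b_1,\ldots,b_g$ be disjoint curves with $|a_i\cap b_j|=\de_{ij}$, oriented so that $a_i\cdot b_i=1$. Let $c_1,\ldots,c_m$ be the list consisting of the $b_i$ and, for each $i<j$, a band sum of class $b_i+b_j$ meeting $a_i$ once. Each $c_j$ meets a meridian disc of $H$ once. Hence, if $\tau_c$ denotes the Dehn twist along $c$, the manifold associated with $\tau_{c_j}^s$ is $\pm L_s\,\#^{g-1}S^1\x S^2$, with $c_j$ corresponding to the meridian of the unknot. For $N\geq 1$ set
\[
\varphi_N=\prod_{j=1}^m\tau_{c_j}^{Np^{2j}}\in\Gamma,\qquad
f(\chi)=\sum_{j=1}^m p^{2j-2}\,w(\chi(c_j))\in\Z .
\]
By~\eqref{e:rho-lens} and~\eqref{e:quasi},
\begin{equation}\label{e:asymptotic}
\rho_\chi(\varphi_N)=\pm2Nf(\chi)+O(1),
\end{equation}
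where the sign is fixed and the error is bounded in terms of $g$ and $p$ only.

Since $0\leq w<p^2$, the integer $f(\chi)$ determines each $w(\chi(c_j))$. As $w(k)\equiv-k^2\bmod p$, it determines each $\chi(c_j)^2$. Because $p$ is odd, it then determines all the products $\chi(b_i)\chi(b_j)$, and so it determines $\chi$ up to sign. Thus $|f(\chi)-f(\chi')|\geq1$ whenever $\chi'\neq\pm\chi$.

It remains to arrange that the manifold is a rational homology sphere. Write $\varphi_N(a_k)=\sum_i(A_{ik}a_i+B_{ik}b_i)$ in $H_1(\Si;\Z)$. The matrix $A$ is congruent to the identity modulo $p$, so $\det A\neq0$. Let $\psi=\prod_i\tau_{b_i}^p\in\Gamma$. The group $H_1(Y_{\psi^r\varphi_N};\Z)$ is presented by the matrix $B\pm rpA$, whose determinant is a polynomial of degree $g$ in $r$. So $Y=Y_{\psi^r\varphi_N}$ is a rational homology sphere for some $r\in\{0,\ldots,g\}$. By~\eqref{e:quasi}, the estimate~\eqref{e:asymptotic} also holds for $\psi^r\varphi_N$. Taking $N$ large proves the lemma.
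\end{proof}

\subsection{Last step}

Let $X$ be a closed, oriented 4-manifold. It has finitely many double covers, counting the disconnected one. Choose the odd prime $p$ so that none of them has $p$-torsion in its first integral homology group. Then $\dim H^2(X)=b_2(X)$. Moreover, on each double cover, every class in $H^1$ is the reduction of an integral class.

Suppose that a closed 3-manifold $Y$ is embedded in $X$. Cutting along $Y$ gives a compact, possibly disconnected manifold $C$ with $\del C=Y\sqcup-Y$. Let $i_\pm\colon Y\to C$ be the two inclusions. The Mayer--Vietoris sequence takes the form
\begin{equation}\label{e:MV}
H^1(C)\xrightarrow{\,i_+^*-i_-^*\,}H^1(Y)\longrightarrow H^2(X)\longrightarrow H^2(C)\xrightarrow{\,i_+^*-i_-^*\,}H^2(Y).
\end{equation}
In particular,
\begin{equation}\label{e:H2C}
\dim H^2(C)\leq b_2(X)+\dim H^1(Y).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:sharp}(1)]
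Take $Y$ from Lemma~\ref{l:test} with $D=2(b_2(X)+g)$, and embed it in $X$. We claim that the restriction map $H^1(C)\to H^1(\del C)$ is zero.

Let $u\in H^1(C)$, and put $\chi=i_+^*u$ and $\chi'=i_-^*u$. By~\eqref{e:rho-bound} and~\eqref{e:H2C} we have $|\rho(Y,\chi)-\rho(Y,\chi')|\leq D$. Hence $\chi'=\ep\chi$ for some $\ep\in\{\pm1\}$. Form a double cover $\widehat X$ of $X$ from two copies of $C$, gluing $i_+(Y)$ in each copy to $i_-(Y)$ in the other. The class $u$ on the first copy and the class $\ep u$ on the second agree along both gluings. So they extend to a class in $H^1(\widehat X)$, which restricts to $\chi$ on a lift of $Y$. By the choice of $p$ this class is the reduction of an integral class. But $H^1(Y;\Z)=0$, so $\chi=0$ and $\chi'=0$. This proves the claim.

By the claim and~\eqref{e:MV}, the kernel of $H^2(X)\to H^2(C)$ is isomorphic to $H^1(Y)$ and has dimension $g$. Next, Poincar\'e--Lefschetz duality identifies the connecting map $H^2(\del C)\to H^3(C,\del C)$ with the transpose of $H^1(C)\to H^1(\del C)$, which is zero. Therefore
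\[
(i_+^*,i_-^*)\colon H^2(C)\longrightarrow H^2(Y)\oplus H^2(Y)
\]
is onto. By~\eqref{e:MV}, the image of $H^2(X)\to H^2(C)$ is the preimage of the diagonal, so its dimension is at least $g$. Adding the dimensions of the kernel and the image we get $b_2(X)\geq 2g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}(2)]
Suppose that $b_1(X)=0$. Let $n=b_2(X)+1$ and $N\geq1$, and embed $Y=\#^nL_{Np^2}$ in $X$. Then $Y$ separates $X$, so $C$ has two components, each bounded by one copy of $Y$. Since $\dim H^1(Y)=n>b_2(X)$, the first map in~\eqref{e:MV} is non-zero. Hence some non-zero class $\chi\in H^1(Y)$ extends over a component of $C$. By~\eqref{e:rho-bound} and~\eqref{e:H2C},
\[
|\rho(Y,\chi)|\leq 2(b_2(X)+n).
\]
On the other hand, by~\eqref{e:rho-lens} all the summands on which $\chi$ is non-zero contribute to $\rho(Y,\chi)$ with the same sign. Therefore $|\rho(Y,\chi)|\geq 2N(p-1)-1$. For $N$ large the two inequalities are incompatible.
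\end{proof}

\begin{thebibliography}{99}

\bibitem{AGL17} P.~Aceto, M.~Golla and K.~Larson, \emph{Embedding 3-manifolds in spin 4-manifolds}, J. Topol. 10 (2017), 301--323.

\bibitem{Ak99} S.~Akbulut, \emph{Scharlemann's manifold is standard}, Ann. of Math. 149 (1999), 497--510.

\bibitem{Ak13} S.~Akbulut, \emph{Knot surgery and Scharlemann manifolds}, Forum Math. 25 (2013), 639--645.

\bibitem{As75} D.~Asimov, \emph{Round handles and non-singular Morse--Smale flows}, Ann. of Math. 102 (1975), 41--54.

\bibitem{APS75} M.~F.~Atiyah, V.~K.~Patodi and I.~M.~Singer, \emph{Spectral asymmetry and Riemannian geometry. II}, Math. Proc. Cambridge Philos. Soc. 78 (1975), 405--432.

\bibitem{BS13} R.~\.I.~Baykur and N.~Sunukjian, \emph{Round handles, logarithmic transforms and smooth 4-manifolds}, J. Topol. 6 (2013), 49--63.

\bibitem{Bi26} F.~Bianchi, \emph{A presentation of the even spin mapping class group}, arXiv:2601.00420.

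\bibitem{CG78} A.~J.~Casson and C.~McA.~Gordon, \emph{On slice knots in dimension three}, Proc. Sympos. Pure Math. 32, Part 2, Amer. Math. Soc., 1978, 39--53.

\bibitem{CHH12} T.~Cochran, S.~Harvey and P.~Horn, \emph{Higher-order signature cocycles for subgroups of mapping class groups and homology cylinders}, Int. Math. Res. Not. (2012), 3311--3373.

\bibitem{DLM26} A.~Daemi, X.~Liu and M.~Miller Eismeier, \emph{Instantons, indefinite 4-manifolds, and Dehn surgery}, arXiv:2608.27904.

\bibitem{Ed05} A.~L.~Edmonds, \emph{Homology lens spaces in topological 4-manifolds}, Illinois J. Math. 49 (2005), 827--837.

\bibitem{Gi81} P.~M.~Gilmer, \emph{Configurations of surfaces in 4-manifolds}, Trans. Amer. Math. Soc. 264 (1981), 353--380.

\bibitem{GL83} P.~M.~Gilmer and C.~Livingston, \emph{On embedding 3-manifolds in 4-space}, Topology 22 (1983), 241--252.

\bibitem{GO25} M.~Golla and B.~Owens, \emph{The Farey tree and embeddings of lens spaces and rational balls in $\CP^2$}, arXiv:2512.09183.

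\bibitem{GS99} R.~E.~Gompf and A.~I.~Stipsicz, \emph{4-manifolds and Kirby calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem{Ha20} U.~Hamenst\"adt, \emph{Generating the spin mapping class group by Dehn twists}, arXiv:2002.08213.

\bibitem{HT80} A.~Hatcher and W.~Thurston, \emph{A presentation for the mapping class group of a closed orientable surface}, Topology 19 (1980), 221--237.

\bibitem{Hi02} S.~Hirose, \emph{On diffeomorphisms over surfaces trivially embedded in the 4-sphere}, Algebr. Geom. Topol. 2 (2002), 791--824.

\bibitem{Jo80} D.~Johnson, \emph{Spin structures and quadratic forms on surfaces}, J. London Math. Soc. 22 (1980), 365--373.

\bibitem{Ka79} S.~J.~Kaplan, \emph{Constructing framed 4-manifolds with given almost framed boundaries}, Trans. Amer. Math. Soc. 254 (1979), 237--263.

\bibitem{Kaw88} A.~Kawauchi, \emph{The imbedding problem of 3-manifolds into 4-manifolds}, Osaka J. Math. 25 (1988), 171--183.

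\bibitem{LaP72} F.~Laudenbach and V.~Po\'enaru, \emph{A note on 4-dimensional handlebodies}, Bull. Soc. Math. France 100 (1972), 337--344.

\bibitem{Li62} W.~B.~R.~Lickorish, \emph{A representation of orientable combinatorial 3-manifolds}, Ann. of Math. 76 (1962), 531--540.

\bibitem{LP1} P.~Lisca and A.~Parma, \emph{Horizontal decompositions, I}, arXiv:2205.00482.

\bibitem{LP2} P.~Lisca and A.~Parma, \emph{Horizontal decompositions, II}, arXiv:2302.14606.

\bibitem{Sc76} M.~Scharlemann, \emph{Constructing strange manifolds with the dodecahedral space}, Duke Math. J. 43 (1976), 33--40.

\bibitem{Ta14} M.~Tange, \emph{The link surgery of $S^2\x S^2$ and Scharlemann's manifolds}, Hiroshima Math. J. 44 (2014), 35--62; arXiv:1011.5308.

\end{thebibliography}

\end{document}
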